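\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\non}{non}
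\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Borel Egorov ideals are of countable type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 03E15, 28A20; Secondary: 03E05, 40A35}

\begin{abstract}
An ideal on $\omega$ is Egorov if Egorov's theorem stays true when pointwise and uniform convergence are both taken modulo that ideal. We prove that a Borel ideal is Egorov if and only if it is of countable type, if and only if it has an $\omega^\omega$-base. Consequently, a $\mathbf{\Sigma}^0_2$ ideal, pathological or not, is Egorov exactly when it is countably generated, and there are exactly three isomorphism types of Egorov analytic P-ideals. More generally, an analytic ideal is Egorov if and only if it is separated by an ideal of countable type from every analytic set disjoint from it. We also construct an analytic Egorov ideal with no $\omega^\omega$-base.
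\end{abstract}

\maketitle

\section{Introduction}

We write $\lambda$ for the Lebesgue measure on $[0,1]$. By Egorov's theorem, a pointwise convergent sequence of measurable functions on $[0,1]$ converges uniformly outside a set of arbitrarily small measure. In this paper we determine all Borel, and all analytic, ideals on $\omega$ for which the analogous statement about ideal convergence is true.

Given an ideal $\I$ on $\omega$ and real functions $f_n$, $f$ on a set $\Omega$, the sequence $(f_n)_{n\in\omega}$ converges to $f$:
\begin{itemize}
\item \emph{$\I$-pointwise} if $\{n:\ |f_n(x)-f(x)|\geq\varepsilon\}\in\I$ for all $x\in\Omega$ and $\varepsilon>0$;
\item \emph{$\I$-uniformly on $M\subseteq\Omega$} if $\{n:\ \exists_{x\in M}\ |f_n(x)-f(x)|\geq\varepsilon\}\in\I$ for all $\varepsilon>0$.
\end{itemize}

\begin{definition}
\label{def}
An ideal $\I$ is \emph{Egorov for} a finite measure space $(\Omega,\mu)$ if, whenever measurable functions $f_n:\Omega\to\R$ converge $\I$-pointwise to a measurable function and $\eta>0$, the convergence is $\I$-uniform on some measurable $M$ with $\mu(\Omega\setminus M)<\eta$. We call $\I$ \emph{Egorov} if it is Egorov for $([0,1],\lambda)$.
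\end{definition}

Kadets and Leonov \cite{KL} studied the ideals that are Egorov for every finite measure space and showed that countably generated ideals are among them. Mro\.{z}ek proved that the iterated Fubini powers $\Fin^\alpha$ are Egorov \cite{Mrozek-thesis}, and that $\Fin$, $\Fin\oplus\cP(\omega)$ and $\{\emptyset\}\otimes\Fin$ are the only Egorov ideals among non-pathological analytic P-ideals \cite{Mrozek}. Korch \cite{Korch} and Repick\'{y} \cite{Repicky} considered a version without measurability and gave sufficient conditions for it in terms of maps into $\omega^\omega$. The work closest to ours is that of Kwela \cite{Kwela}. He proved that a non-pathological $\mathbf{\Sigma}^0_2$ ideal is Egorov if and only if it is countably generated, showed that the ideals of Mazur and Solecki are not Egorov, and used sums and intersections to produce $2^\omega$ non-isomorphic Borel Egorov ideals. As far as we know, no characterization was available for all $\mathbf{\Sigma}^0_2$ ideals, for all analytic P-ideals, or for any higher Borel class.

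Our main result (Theorem \ref{thm-Borel}) is that a Borel ideal is Egorov if and only if it is of \emph{countable type}, that is, it can be built from the families $\cP(A)$, $A\subseteq\omega$, by countable intersections and countable increasing unions. Equivalently, it has an $\omega^\omega$-base. This removes the assumption of non-pathology from the theorems of Kwela and Mro\.{z}ek (Theorems \ref{thm-Fsigma} and \ref{thm-P}). The Borel case follows from a characterization of all analytic Egorov ideals (Theorem \ref{thm-analytic}): they are the analytic ideals which can be separated by an ideal of countable type from each analytic set disjoint from them. For analytic ideals this condition is strictly weaker than having an $\omega^\omega$-base (Theorem \ref{thm-example}).

Countable type was introduced, for filters, by Mauldin, Preiss and von Weizs\"{a}cker \cite{MPW} and studied by Fremlin \cite{Fremlin}; see also \cite{KR}. Its sufficiency for Egorov's theorem and its relation to $\omega^\omega$-bases rest on routine arguments, and we claim no novelty there. The new part is the necessity. Its proof borrows several general ideas. The use of the minimax theorem is familiar from the theory of pathological submeasures and is related to Solecki's work on Fatou's lemma \cite{Solecki-Fatou}. Countable compact sets are extracted along well-founded trees in the spirit of \cite{KLW} and \cite{ST}, and the Gandy--Harrington topology plays the same role as in the $\mathbb{G}_0$-dichotomy \cite{KST}.

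Section \ref{sec:preliminaries} fixes notation and lists the results that we quote. Section \ref{sec:sufficient} contains the sufficient conditions for being Egorov. Section \ref{sec:compact} is the core of the paper. There we show that, for an analytic Egorov ideal, unions of compact families are controlled by unions of countable compact families, and that the latter can be controlled by refining the topology. The two characterizations are deduced in Section \ref{sec:main}. In Section \ref{sec:Fsigma} we apply them to $\mathbf{\Sigma}^0_2$ ideals and analytic P-ideals, and in Section \ref{sec:example} we construct the analytic example.

\section{Preliminaries}
\label{sec:preliminaries}

Each $n\in\omega$ is identified with the set of its predecessors. For $s\in\omega^{<\omega}$ and $k\in\omega$, we write $|s|$ for the length of $s$ and $s\cat k$ for $s$ followed by $k$. Sequences of the same length, finite or infinite, are ordered coordinatewise by $\leq$. The set $\cP(\omega)$ carries the topology of the Cantor space. For a Polish space $Y$, we denote by $P(Y)$ and $M(Y)$ the spaces of Borel probability measures and of finite positive Borel measures on $Y$. Both are Polish in the weak topology, and $P(Y)$ is compact when $Y$ is.

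\subsection{Ideals}

An \emph{ideal} on a countable set is a family of its subsets which is closed under subsets and finite unions, contains all finite sets and does not contain the whole set. It is a \emph{P-ideal} if any countably many of its members are almost contained in a single member. Two ideals are \emph{isomorphic} if a bijection of the underlying sets carries one onto the other. Besides the ideal $\Fin$ of finite subsets of $\omega$, we refer to:
\begin{itemize}
\item $\Fin\oplus\cP(\omega)$, the subsets of $2\times\omega$ having finite intersection with $\{0\}\times\omega$;
\item $\Fin\otimes\{\emptyset\}$, the subsets of $\omega^2$ meeting only finitely many columns;
\item $\{\emptyset\}\otimes\Fin$, the subsets of $\omega^2$ having finite intersection with each column.
\end{itemize}

\begin{definition}
Let $\fC$ be the least class of subsets of $\cP(\omega)$ which contains $\cP(A)$ for all $A\subseteq\omega$ and is closed under countable intersections and unions of increasing sequences. An ideal is of \emph{countable type} if it belongs to $\fC$. A family $\cG\subseteq\cP(\omega)$ is \emph{$\fC$-separated} from $\cV\subseteq\cP(\omega)$ if $\cG\subseteq\J$ and $\J\cap\cV=\emptyset$ for some $\J\in\fC$.
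\end{definition}

Members of $\fC$ are Borel and closed under subsets and finite unions. Apart from $\cP(\omega)$, they are exactly the duals of the filters of countable type in the sense of \cite{MPW,KR}.

An \emph{$\omega^\omega$-base} of a family $\J$ is an indexed family $(A_f)_{f\in\omega^\omega}$ of members of $\J$ such that $f\leq g$ implies $A_f\subseteq A_g$, and each member of $\J$ is contained in some $A_f$. An ideal has such a base if and only if it is Tukey reducible to $(\omega^\omega,\leq)$; see \cite{Banakh,LV} for background.

\subsection{Submeasures}

A \emph{lower semicontinuous submeasure} is a monotone subadditive map $\phi:\cP(\omega)\to[0,\infty]$ with $\phi(\emptyset)=0$ and $\phi(A)=\sup_n\phi(A\cap n)$ for all $A$. Every $\mathbf{\Sigma}^0_2$ ideal equals $\Fin(\phi)=\{A:\ \phi(A)<\infty\}$ for some such $\phi$ \cite{Mazur}, and every analytic P-ideal equals $\Exh(\phi)=\{A:\ \lim_n\phi(A\setminus n)=0\}$ for some such $\phi$ \cite{Solecki-Exh}. The ideal is called non-pathological when $\phi$ can be taken to be a supremum of measures. We will not use this notion.

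\subsection{Ranks}

For a tree $T\subseteq\omega^{<\omega}$, put $\rho_T(s)=0$ if $s\notin T$, $\rho_T(s)=\infty$ if $T$ has an infinite branch through $s$, and $\rho_T(s)=\sup_k(\rho_T(s\cat k)+1)$ otherwise. If $T\subseteq T'$, then $\rho_T\leq\rho_{T'}$.

For a countable compact metrizable space $S$, we write $\rk(S)\leq\xi$ if the Cantor--Bendixson derivative $S^{(\xi+1)}$ is empty. By the Mazurkiewicz--Sierpi\'{n}ski theorem, for each $\xi<\omega_1$ such spaces have only countably many homeomorphism types.

\subsection{Descriptive set theory}

We use the following results from \cite{Kechris}.
\begin{itemize}
\item[(D1)] The set of trees $T$ with $\rho_T(\emptyset)\leq\alpha$ is Borel for each $\alpha<\omega_1$, and every analytic set of well-founded trees is contained in one of these sets. Likewise, the order types in an analytic set of well-orders of $\omega$ are bounded below $\omega_1$ (the boundedness theorem, \cite[31.2 and 35.23]{Kechris}).
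\item[(D2)] If $\cM\subseteq P(Y)$ is Borel, $C\subseteq Y$ is coanalytic and $\mu(C)>0$ for all $\mu\in\cM$, then some Borel $W\subseteq C$ has the same property. This is an instance of the first reflection theorem \cite[35.10]{Kechris}, since the property is $\mathbf{\Pi}^1_1$ on $\mathbf{\Pi}^1_1$ by \cite[29.26]{Kechris}.
\item[(D3)] If $Y$ is a nonempty perfect Polish space and $R_r\subseteq Y^r$, $r\geq1$, are comeager, then there is a Cantor set in $Y$ all of whose $r$-tuples of distinct points lie in $R_r$, for every $r$ (Mycielski's theorem, \cite[19.1]{Kechris}).
\item[(D4)] Any countably many Borel subsets of a Polish space are open in some finer zero-dimensional Polish topology \cite[13.5]{Kechris}.
\end{itemize}

In Lemma \ref{lem-GH} we also need standard facts of the effective theory \cite{Gao,Moschovakis}. They hold relative to any real parameter $a$, for a space $W$ recursively isomorphic to $\omega^\omega$.
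\begin{itemize}
\item[(E1)] The set $W_{\mathrm{low}}=\{x\in W:\ \omega_1^{a,x}=\omega_1^a\}$ is $\Sigma^1_1$ and meets every nonempty $\Sigma^1_1$ set. Its $\Sigma^1_1$ subsets form a base of a zero-dimensional Polish topology finer than the usual one, the \emph{Gandy--Harrington topology}.
\item[(E2)] Disjoint $\Sigma^1_1$ sets are separated by a $\Delta^1_1$ set, and every $\Pi^1_1$ subset of $W\times\omega$ has a $\Pi^1_1$ uniformization.
\item[(E3)] The $\Delta^1_1$ sets can be coded by a $\Pi^1_1$ set of integers, so that membership in the coded set is $\Delta^1_1$ uniformly in the code.
\end{itemize}

\section{Sufficient conditions}
\label{sec:sufficient}

We first restate Definition \ref{def} in terms of random sets. Say that $\J\subseteq\cP(\omega)$ is \emph{tight} for a finite measure space $(\Omega,\mu)$ if for every measurable $g:\Omega\to\cP(\omega)$ with values in $\J$ and every $\eta>0$ there is $A\in\J$ with $\mu(\{x:\ g(x)\not\subseteq A\})<\eta$.

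\begin{lemma}[cf.\ {\cite[Theorem 2.1]{KL}}]
\label{lem-tight}
An ideal $\I$ is Egorov for $(\Omega,\mu)$ if and only if it is tight for $(\Omega,\mu)$. If $\I$ is Egorov, $Y$ is Polish, $\mu\in M(Y)$ and $\pi:Y\to\cP(\omega)$ is Borel with $\pi(y)\in\I$ almost everywhere, then
$$\sup_{A\in\I}\mu(\{y:\ \pi(y)\subseteq A\})=\mu(Y).$$
\end{lemma}

\begin{proof}
Given $g$, the characteristic functions of the sets $\{x:\ n\in g(x)\}$ converge $\I$-pointwise to $0$. If they converge $\I$-uniformly on $M$, then $A=\bigcup g[M]\in\I$. Conversely, given $f_n$, $f$ and $\eta$, apply tightness to $g_k(x)=\{n:\ |f_n(x)-f(x)|\geq 2^{-k}\}$ and $\eta/2^{k+1}$ to get $A_k\in\I$, and let $M=\bigcap_k\{x:\ g_k(x)\subseteq A_k\}$. The last assertion follows because every member of $P(Y)$ is the image of $\lambda$ under a Borel map, and we may replace $\pi$ by $\emptyset$ on a null set.
\end{proof}

\begin{lemma}
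\label{lem-ct}
Every $\J\in\fC$ is tight for all finite measure spaces and has an $\omega^\omega$-base.
\end{lemma}

\begin{proof}
Both properties are trivial for $\cP(A)$. Suppose that $\J_i\in\fC$, $i\in\omega$, have them, with bases $(A^i_f)_f$, and let $g$ and $\eta$ be given.

If $\J=\bigcap_i\J_i$, intersect the sets $A_i\in\J_i$ obtained for $g$ and $\eta/2^{i+1}$. The sets $\bigcap_iA^i_{f_i}$ form a base indexed by $(\omega^\omega)^\omega$.

If $\J=\bigcup_i\J_i$ is an increasing union, choose $i$ with $\mu(\Omega\setminus g^{-1}[\J_i])<\eta/2$ and use the tightness of $\J_i$ on $g^{-1}[\J_i]$. The sets $\bigcup_{i\leq n}A^i_{f_i}$ form a base indexed by $\omega\times(\omega^\omega)^\omega$. Both index sets are order isomorphic to $\omega^\omega$.
\end{proof}

\begin{lemma}
\label{lem-closed}
If an ideal $\I$ is $\fC$-separated from every closed set disjoint from it, then it is Egorov for all finite measure spaces.
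\end{lemma}

\begin{proof}
Let $g:\Omega\to\I$ be measurable and $\eta>0$. The set $\cV$ of all $A\subseteq\omega$ with $\mu(\{x:\ g(x)\not\subseteq A\})\leq\eta/2$ is closed, as this measure is the supremum over $n$ of $\mu(\{x:\ g(x)\cap n\not\subseteq A\})$. By Lemma \ref{lem-ct}, $\cV$ meets every $\J\in\fC$ containing $\I$. Hence it meets $\I$, and Lemma \ref{lem-tight} applies.
\end{proof}

The next lemma is modelled on the separation theorems of Lusin, Dyck and Preiss (see \cite[Section 28]{Kechris}).

\begin{lemma}
\label{lem-separation}
Let $\cG_s\subseteq\cP(\omega)$, $s\in\omega^{<\omega}$, be such that each $\cG_s$ is the increasing union of $(\cG_{s\cat k})_{k\in\omega}$, and put $B_s=\bigcup\cG_s$. Let $\cV\subseteq\cP(\omega)$ be analytic. If no set $\bigcap_nB_{f\res n}$, $f\in\omega^\omega$, has a subset in $\cV$, then $\cG_\emptyset$ is $\fC$-separated from $\cV$.
\end{lemma}

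\begin{proof}
We may assume that $\cV=\theta[\omega^\omega]$ with $\theta$ continuous. Put $\cV_t=\{\theta(h):\ t\subseteq h\}$. If $\J_{k,l}\in\fC$ separates $\cG_{s\cat k}$ from $\cV_{t\cat l}$ for all $k,l$, then $\bigcup_j\bigcap_{k\geq j}\bigcap_l\J_{k,l}\in\fC$ separates $\cG_s$ from $\cV_t$. So, if the conclusion fails, there are $f,h\in\omega^\omega$ such that $\cG_{f\res n}$ is not $\fC$-separated from $\cV_{h\res n}$ for any $n$. In particular, there are $X_n\in\cP(B_{f\res n})\cap\cV_{h\res n}$. The sets $B_{f\res n}$ decrease and $X_n\to\theta(h)$. Thus $\theta(h)\subseteq\bigcap_nB_{f\res n}$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem-base}
Let $(A_f)_{f\in\omega^\omega}$ be an $\omega^\omega$-base of an ideal $\I$ and put $B_s=\bigcup\{A_f:\ s\subseteq f\}$.
\begin{itemize}
\item[(a)] If $f\in\omega^\omega$ and $F_n\subseteq B_{f\res n}$ are finite, then $\bigcup_nF_n\in\I$.
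\item[(b)] $\I$ is $\fC$-separated from every analytic set disjoint from it. In particular, it is Egorov for all finite measure spaces.
\end{itemize}
\end{lemma}

\begin{proof}
(a): By monotonicity there are $g_n\supseteq f\res n$ with $F_n\subseteq A_{g_n}$. As $g_n\to f$, some $h\in\omega^\omega$ satisfies $g_n\leq h$ for all $n$. Then $\bigcup_nF_n\subseteq A_h$.

(b): Applying (a) to $F_n=n\cap\bigcap_mB_{f\res m}$, we get $\bigcap_mB_{f\res m}\in\I$. Now use Lemma \ref{lem-separation} with $\cG_s=\bigcup\{\cP(A_f):\ s\subseteq f\}$, and then Lemma \ref{lem-closed}.
\end{proof}

\section{Compact families in analytic Egorov ideals}
\label{sec:compact}

Throughout this section, $\I$ is an analytic Egorov ideal and $\varphi:\omega^\omega\to\I$ is a continuous surjection. For $s\in\omega^{<\omega}$ let
$$\cH_s=\{\varphi(g):\ g\res|s|\leq s\}.$$
Then $\cH_\emptyset=\I$ and $\cH_s$ is the increasing union of $(\cH_{s\cat k})_{k\in\omega}$. More generally, $\cH_s\subseteq\cH_t$ whenever $s\leq t$.

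\subsection{Two trees}

\begin{definition}
Let $X\subseteq\omega$ and $\mu\in P(\cP(\omega))$. Denote:
\begin{itemize}
\item by $T_X$ the tree of all $s$ such that for every finitely supported probability measure $\nu$ on $X$ there is $A\in\cH_s$ with $\nu(A)\geq\frac12$;
\item by $T_\mu$ the tree of all $s$ such that for every $n\in\omega$ there is $A\in\cH_s$ with $\mu(\{B:\ B\cap n\subseteq A\})\geq\frac12$.
\end{itemize}
\end{definition}

For fixed $s$, the conditions $s\in T_X$ and $s\in T_\mu$ are closed in $X$ and in $\mu$. For the second one, note that only the finitely many traces $A\cap n$ matter. Hence $X\mapsto T_X$ and $\mu\mapsto T_\mu$ are Borel.

\begin{lemma}\
\label{lem-trees}
\begin{itemize}
\item[(a)] If $X\notin\I$, then $T_X$ is well-founded.
\item[(b)] If $s\notin T_X$ and $\pi:K\to\cP(\omega)$ satisfies $\bigcup\pi[K]=X$, then there are $n\in\omega$ and a finitely supported probability measure $\mu$ on $K$ such that $\mu(\{x:\ \pi(x)\cap n\subseteq A\})<\frac12$ for all $A\in\cH_s$.
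\item[(c)] If $\mu(\I)=1$, then $T_\mu$ is ill-founded.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Suppose that $f$ is a branch of $T_X$. The set $C=\varphi[\{g:\ g\leq f\}]\subseteq\I$ is compact. Given a finitely supported probability measure $\nu$ on $X$, pick $g_n$ with $g_n\res n\leq f\res n$ and $\nu(\varphi(g_n))\geq\frac12$. A subsequence of $(g_n)$ converges to some $g\leq f$, so $\nu(A)\geq\frac12$ for $A=\varphi(g)\in C$.

By von Neumann's minimax theorem, for each finite $F\subseteq X$ there is therefore $\sigma_F\in P(C)$ with $\sigma_F(\{A:\ i\in A\})\geq\frac12$ for all $i\in F$. A cluster point $\sigma$ of $(\sigma_{X\cap n})_n$ satisfies this inequality for all $i\in X$. By Lemma \ref{lem-tight}, there is $B\in\I$ with $\sigma(\cP(B)\cap C)>\frac12$. Then each $i\in X$ belongs to a subset of $B$, so $X\in\I$.

(b): Let $\nu$ witness $s\notin T_X$ and let its support $F$ be contained in $n$. For $i\in F$ pick $x_i\in K$ with $i\in\pi(x_i)$, and put $\mu=\sum_{i\in F}\nu(\{i\})\delta_{x_i}$. Since $\pi(x_i)\cap n\subseteq A$ implies $i\in A$, the measure in question is at most $\nu(A)<\frac12$.

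(c): By Lemma \ref{lem-tight}, $\mu(\cP(\varphi(f)))>\frac12$ for some $f$, and $f$ is a branch of $T_\mu$.
\end{proof}

\subsection{Passing to countable compact sets}

The next lemma will be used twice. When $\pi$ does not depend on $z$, it replaces a compact family by a countable compact one. In general, it also lets us take the members of the countable family from pairwise different fibres.

\begin{lemma}
\label{lem-transversal}
For every analytic $\cV\subseteq\cP(\omega)\setminus\I$ there are $\alpha<\omega_1$ and a Borel set $\cW\subseteq\cP(\omega)\setminus\I$ with the following property. Let $K$ be a compact zero-dimensional metrizable space and let $\pi:K\times2^\omega\to\cP(\omega)$ be a continuous map such that $\bigcup_{x\in K}\pi(x,z)\in\cV$ for all $z\in2^\omega$. Then there are a countable compact $S\subseteq2^\omega$ with $\rk(S)\leq\alpha$ and a continuous $u:S\to K$ such that
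$$\bigcup_{z\in S}\pi(u(z),z)\in\cW.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem-trees}(a) and (D1), there is $\alpha<\omega_1$ with $\rho_{T_X}(\emptyset)\leq\alpha$ for all $X\in\cV$. The set
$$\cM=\{\mu\in P(\cP(\omega)):\ \rho_{T_\mu}(\emptyset)\leq\alpha\}$$
is Borel, and by Lemma \ref{lem-trees}(c) each $\mu\in\cM$ gives positive measure to $\cP(\omega)\setminus\I$. By (D2), there is a Borel $\cW\subseteq\cP(\omega)\setminus\I$ with $\mu(\cW)>0$ for all $\mu\in\cM$. Let $K$ and $\pi$ be as in the statement.

Consider continuous maps $m:S\to P(K)$, where $S\subseteq2^\omega$ is nonempty, countable and compact, and identify them with their graphs. Let $T_m$ be the tree of all $s$ such that
$$\forall_{z\in S}\ \forall_{n\in\omega}\ \exists_{A\in\cH_s}\quad m(z)(\{x:\ \pi(x,z)\cap n\subseteq A\})\geq\tfrac12.$$
If $m'\subseteq m$, then $T_m\subseteq T_{m'}$. Moreover, $s\in T_m$ and $s\leq t$ imply $t\in T_m$, so $\rho_{T_m}(s\cat k)$ is nondecreasing in $k$. Call $m$ an \emph{$(s,\xi)$-obstacle} if $\rk(S)\leq\xi$ and $\rho_{T_m}(s)\leq\xi$.

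Fix a countable base of $2^\omega\times P(K)$. For each $s$, each $\xi\leq\alpha$ and each basic set $N$ containing an $(s,\xi)$-obstacle, select one such obstacle. The selected obstacles have countable domains, so some $z_0\in2^\omega$ lies in none of these domains. Thus:
\begin{itemize}
\item[$(*)$] if $\xi\leq\alpha$ and a basic set contains an $(s,\xi)$-obstacle, then it contains one whose domain omits $z_0$.
\end{itemize}
Let $X=\bigcup_{x\in K}\pi(x,z_0)\in\cV$ and $\rho=\rho_{T_X}$.

We show, by induction on $\rho(s)$, that for each $s$ there is $\mu_s\in P(K)$ such that every neighbourhood of $(z_0,\mu_s)$ contains an $(s,\rho(s))$-obstacle. If $s\notin T_X$, let $\mu_s$ be given by Lemma \ref{lem-trees}(b) for $\pi(\cdot,z_0)$. Then $\{(z_0,\mu_s)\}$ is an $(s,0)$-obstacle.

If $s\in T_X$, let $\mu_s$ be a cluster point of the sequence $(\mu_{s\cat k})_k$, and let $N$ be a neighbourhood of $(z_0,\mu_s)$. Recursively in $j\in\omega$, choose basic sets $N_j\subseteq N$, integers $k_j\geq j$ and maps $m_j:S_j\to P(K)$ so that:
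\begin{itemize}
\item[(i)] $N_j$ contains $(z_0,\mu_s)$, has diameter less than $2^{-j}$ and is disjoint from $S_i\times P(K)$ for $i<j$;
\item[(ii)] $(z_0,\mu_{s\cat k_j})\in N_j$;
\item[(iii)] $m_j\subseteq N_j$ is an $(s\cat k_j,\rho(s\cat k_j))$-obstacle and $z_0\notin S_j$.
\end{itemize}
Item (i) can be met since the earlier $S_i$ are compact and omit $z_0$, and item (iii) by the inductive hypothesis and $(*)$. Then $m=\{(z_0,\mu_s)\}\cup\bigcup_jm_j\subseteq N$ is a continuous map on the compact set $S=\{z_0\}\cup\bigcup_jS_j$. Each $S_j$ is clopen in $S$ and $\rho(s\cat k_j)<\rho(s)$, so $S^{(\rho(s))}\subseteq\{z_0\}$ and $\rk(S)\leq\rho(s)$. For each $j$,
$$\rho_{T_m}(s\cat j)\leq\rho_{T_m}(s\cat k_j)\leq\rho_{T_{m_j}}(s\cat k_j)\leq\rho(s\cat k_j)<\rho(s).$$
Hence $\rho_{T_m}(s)\leq\rho(s)$, and the induction is complete.

In particular, there is an $(\emptyset,\alpha)$-obstacle $m:S\to P(K)$. Embed $K$ in $\R$ and, for $\nu\in P(K)$ and $t\in(0,1)$, let $q_\nu(t)=\min\{x\in K:\ \nu((-\infty,x])\geq t\}$. The function $q_\nu$ is nondecreasing and maps $\lambda$ to $\nu$. If $\nu_n\to\nu$, then $q_{\nu_n}(t)\to q_\nu(t)$ at each continuity point $t$ of $q_\nu$ (see the proof of \cite[Theorem 25.6]{Billingsley}). Since $S$ is countable, the map $u_t(z)=q_{m(z)}(t)$ is continuous on $S$ for all but countably many $t$.

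Let $\mu$ be the image of $\lambda$ under the Borel map
$$g(t)=\bigcup_{z\in S}\pi(u_t(z),z).$$
For each $z\in S$ we have $\pi(u_t(z),z)\subseteq g(t)$, and $t\mapsto u_t(z)$ has distribution $m(z)$. Therefore $T_\mu\subseteq T_m$, so $\mu\in\cM$ and $\mu(\cW)>0$. Pick $t$ such that $g(t)\in\cW$ and $u_t$ is continuous, and put $u=u_t$.
\end{proof}

\subsection{Generic countable compact sets}

\begin{lemma}
\label{lem-generic}
Let $Y$ be a nonempty zero-dimensional Polish space and let $\pi:Y\to\I$ be continuous. There are comeager sets $G_r\subseteq Y^r$, $r\geq1$, such that $\bigcup\pi[E]\in\I$ for every countable compact $E\subseteq Y$ all of whose $r$-tuples of distinct points lie in $G_r$, for every $r$.
\end{lemma}

\begin{proof}
Write $M=M(Y)$. For $s\in\omega^{<\omega}$ and $\mu\in M$ define
$$\gamma_s(\mu)=\sup_{A\in\cH_s}\mu(\{y:\ \pi(y)\subseteq A\}).$$
The function $\gamma_s$ is monotone, subadditive and positively homogeneous, $\gamma_s(\mu)\leq\mu(Y)$, and $\gamma_s$ is the increasing limit of $(\gamma_{s\cat k})_k$. The sets $\{\gamma_s>c\}$ are analytic, so they have the Baire property. Put
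$$\beta_s(\mu)=\inf\{c:\ \{\gamma_s\leq c\}\text{ is nonmeager in every neighbourhood of }\mu\}.$$
We will need the following properties:
\begin{itemize}
\item[(a)] $\beta_s$ is lower semicontinuous and positively homogeneous, $0\leq\beta_s(\mu)\leq\mu(Y)$, and $\beta_{s\cat k}\leq\beta_{s\cat(k+1)}$;
\item[(b)] if $\beta_s\leq c$ on an open set $N$, then $\gamma_s\leq c$ on a comeager subset of $N$;
\item[(c)] $\beta_\emptyset(\mu)=\mu(Y)$;
\item[(d)] $\beta_s(\mu)\leq\beta_s(\mu+\nu)\leq\beta_s(\mu)+\beta_s(\nu)$.
\end{itemize}
Items (a) and (b) follow from the definition and the Baire property. Item (c) holds because $\gamma_\emptyset(\mu)=\mu(Y)$ for all $\mu$, by Lemma \ref{lem-tight}.

For (d), we first check that the continuous map $+:M\times M\to M$ is open. A neighbourhood base at $\mu$ is formed by the sets
$$N(\mu,\cD,\varepsilon)=\{\mu':\ |\mu'(D)-\mu(D)|<\varepsilon\text{ for all }D\in\cD\},$$
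where $\cD$ is a finite clopen partition of $Y$. Choose $t_D\in[0,1]$ with $\mu(D)=t_D(\mu+\nu)(D)$. Any $\sigma\in N(\mu+\nu,\cD,\varepsilon)$ is the sum of $\mu'=\sum_Dt_D\cdot(\sigma\res D)\in N(\mu,\cD,\varepsilon)$ and $\sigma-\mu'\in N(\nu,\cD,\varepsilon)$. So addition is open, and preimages of meager sets under it are meager.

Suppose that $\beta_s(\mu)<c$, $\beta_s(\nu)<d$ and $N$ is a neighbourhood of $\mu+\nu$. Take open $N_1\ni\mu$ and $N_2\ni\nu$ with $N_1+N_2\subseteq N$. The nonmeager set $(N_1\cap\{\gamma_s\leq c\})\times(N_2\cap\{\gamma_s\leq d\})$ is mapped into $N\cap\{\gamma_s\leq c+d\}$, which is therefore nonmeager. This gives the second inequality.

Suppose now that $\beta_s(\mu)>c$, and let $N_1\ni\mu$ be an open set in which $\{\gamma_s\leq c\}$ is meager. If $\{\gamma_s\leq c\}$ were nonmeager in the neighbourhood $N_1+M$ of $\mu+\nu$, it would be comeager in a nonempty open subset of it, and its preimage would be nonmeager in $N_1\times M$. But $\gamma_s$ is monotone, so this preimage meets $N_1\times M$ only within the meager set $(N_1\cap\{\gamma_s\leq c\})\times M$. Hence $\beta_s(\mu+\nu)\geq c$, and (d) is proved.

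For $s\in\omega^{<\omega}$ and a tuple $a=(a_i)_{i<r}$ of positive rationals, the set
$$F_{s,a}=\Big\{(y_i)_{i<r}\in Y^r:\ \beta_{s\cat k}\Big(\sum_{i<r}a_i\delta_{y_i}\Big)\leq\tfrac12\text{ for all }k\Big\}$$
is closed. Let $G_r$ be the complement in $Y^r$ of the union of the boundaries of these countably many sets. Then $G_r$ is comeager.

Let $E$ be as in the statement and suppose that $X=\bigcup\pi[E]\notin\I$. The sets
$$R_s=\{\mu\in P(E):\ \beta_s(\mu)\leq\tfrac12\}$$
are compact, and $R_{s\cat k}$ decreases with $k$. If $s\notin T_X$, take $\mu\in P(E)$ and $n$ from Lemma \ref{lem-trees}(b). The sets $\{y:\ \pi(y)\cap n\subseteq A\}$, $A\in\cH_s$, form a finite family of clopen sets of $\mu$-measure less than $\frac12$. Thus $\gamma_s<\frac12$ on a neighbourhood of $\mu$, and $R_s\neq\emptyset$.

We claim that $\bigcap_kR_{s\cat k}\subseteq R_s$ for every $s$. Fix $\mu$ in this intersection and $\varepsilon>0$. As $E$ is countable, there are distinct $y_0,\ldots,y_{r-1}\in E$ and positive rationals $a_i<\mu(\{y_i\})$ with $\sum_ia_i>1-\varepsilon$. By (d), the tuple $(y_i)_{i<r}$ belongs to $F_{s,a}$. Being in $G_r$, it is an interior point of $F_{s,a}$. So there are pairwise disjoint clopen sets $U_i\ni y_i$ with $\prod_iU_i\subseteq F_{s,a}$.

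For any $\nu_i\in P(U_i)$, the measure $\sum_ia_i\nu_i$ lies in the closed convex hull of the measures $\sum_ia_i\delta_{y'_i}$, $y'_i\in U_i$. To see this, approximate each $\nu_i$ by a finitely supported measure and use the product weights. The sets $\{\beta_{s\cat k}\leq\frac12\}$ are closed and convex by (a) and (d), so $\beta_{s\cat k}(\sum_ia_i\nu_i)\leq\frac12$ for all $k$. Now consider the open neighbourhood
$$N=\{\mu'\in M:\ \mu'(Y)<1+\varepsilon\text{ and }\mu'(U_i)>a_i\text{ for all }i<r\}$$
of $\mu$. Each $\mu'\in N$ equals $\sum_ia_i\nu_i+\mu''$, where $\nu_i=(\mu'\res U_i)/\mu'(U_i)$, $\mu''\in M$ and $\mu''(Y)<2\varepsilon$. Hence $\beta_{s\cat k}\leq\frac12+2\varepsilon$ on $N$ for all $k$. By (b), $\gamma_s=\sup_k\gamma_{s\cat k}\leq\frac12+2\varepsilon$ on a comeager subset of $N$. Thus $\beta_s(\mu)\leq\frac12+2\varepsilon$. As $\varepsilon$ was arbitrary, the claim follows.

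By the claim and compactness, $R_s\neq\emptyset$ whenever all $R_{s\cat k}$ are nonempty. The tree $T_X$ is well-founded by Lemma \ref{lem-trees}(a), so $R_\emptyset\neq\emptyset$. This contradicts (c).
\end{proof}

\subsection{Refining the topology}

We now remove the assumption of genericity, at the cost of changing the topology.

\begin{lemma}
\label{lem-GH}
Let $\cW\subseteq\cP(\omega)\setminus\I$ be Borel and let $V$ be a nonempty countable compact metrizable space. There is a countable family $\cA$ of Borel subsets of $\omega^\omega$ such that $\bigcup_{v\in V}\varphi(e(v))\notin\cW$ for every $e:V\to\omega^\omega$ for which all the sets $e^{-1}[B]$, $B\in\cA$, are open.
\end{lemma}

\begin{proof}
Identify the set $V$ with an initial segment of $\omega$ or with $\omega$, and fix a neighbourhood base $(N_{v,j})_{j\in\omega}$ at each $v\in V$. We work relative to a parameter in which these bases and $\varphi$ are recursive and $\cW$ is $\Delta^1_1$. Let $\cA$ consist of the $\Delta^1_1$ subsets of $\omega^\omega$. Denote by $\cE$ the set of all $e\in(\omega^\omega)^V$ such that $\bigcup_v\varphi(e(v))\in\cW$ and $e^{-1}[B]$ is open for all $B\in\cA$. By (E3), $\cE$ is $\Sigma^1_1$. Suppose that it is nonempty.

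Give $Y=(\omega^\omega)_{\mathrm{low}}$ and $Z=\cE\cap((\omega^\omega)^V)_{\mathrm{low}}$ their Gandy--Harrington topologies. By (E1), both are nonempty zero-dimensional Polish spaces. The evaluations $p_v(e)=e(v)$ map $Z$ into $Y$. They are continuous and open, since they preserve $\Sigma^1_1$ sets under images and preimages.

We claim that comeager many $e\in Z$ are continuous as maps from $V$ to $Y$. Fix $v\in V$ and a $\Sigma^1_1$ set $U\subseteq Y$. It suffices to show that the set
$$\{e\in Z:\ e(v)\notin U\text{ or }e[N_{v,j}]\subseteq U\text{ for some }j\}$$
contains a nonempty $\Sigma^1_1$ subset of any given nonempty $\Sigma^1_1$ set $Q\subseteq Z$. This is clear if $p_v[Q]\cap U=\emptyset$. Otherwise, shrinking $Q$, we may assume that $p_v[Q]\subseteq U$. The sets $\{e\in Q:\ e[N_{v,j}]\subseteq U\}$ are $\Sigma^1_1$, so we are done unless all of them are empty.

In that case, for all $e\in Q$ and $j\in\omega$ there is $w\in N_{v,j}$ with $e(w)\notin U$. By (E2), this $\Pi^1_1$ relation has a $\Pi^1_1$ uniformization $w(e,j)$. As $w$ is total on $Q\times\omega$, the graph of its restriction to $Q\times\omega$ is $\Sigma^1_1$. So $\{e(w(e,j)):\ e\in Q,\ j\in\omega\}$ is a $\Sigma^1_1$ set disjoint from $U$, and it is disjoint from some $\Delta^1_1$ set $B\supseteq U$. For $e\in Q$, the set $e^{-1}[B]$ then contains $v$ but no $N_{v,j}$. This contradicts $e\in\cE$ and proves the claim.

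Let $Z_0\subseteq Z$ be a dense $G_\delta$ set contained in the Polish space $C(V,Y)$ of continuous maps. The inclusion of $Z_0$ into $C(V,Y)$ is Borel, because the evaluations generate the Borel structure of $C(V,Y)$. Hence it is continuous on a dense $G_\delta$ set $Z_1\subseteq Z_0$.

Take the sets $G_r\subseteq Y^r$ given by Lemma \ref{lem-generic} for $\varphi\res Y$. The maps $p_{v_0}\times\dots\times p_{v_{r-1}}:Z^r\to Y^r$ are continuous and open, so the preimages of $G_r$ under them are comeager. Applying (D3) to the perfect space $Z_1\times2^\omega$, we get a continuous map $z\mapsto e_z$ from $2^\omega$ to $Z_1$ such that
$$(e_{z_i}(v_i))_{i<r}\in G_r\quad\text{for all distinct }z_0,\ldots,z_{r-1}\in2^\omega\text{ and all }v_0,\ldots,v_{r-1}\in V.$$
By the choice of $Z_1$, the map $(v,z)\mapsto e_z(v)$ is continuous from $V\times2^\omega$ to $Y$.

Now apply Lemma \ref{lem-transversal}, with the present $\cW$ in the role of $\cV$, to $K=V$ and $\pi(v,z)=\varphi(e_z(v))$. We obtain a countable compact $S\subseteq2^\omega$ and a continuous $u:S\to V$ such that the set $E=\{e_z(u(z)):\ z\in S\}$ satisfies $\bigcup\varphi[E]\notin\I$. But $E$ is a countable compact subset of $Y$, and distinct points of $E$ come from distinct $z$. So all its $r$-tuples of distinct points lie in $G_r$, and $\bigcup\varphi[E]\in\I$ by Lemma \ref{lem-generic}. This contradiction shows that $\cE=\emptyset$.
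\end{proof}

\section{Analytic and Borel ideals}
\label{sec:main}

\begin{theorem}
\label{thm-analytic}
For an analytic ideal $\I$ the following are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Egorov;
\item[(b)] for every analytic $\cV\subseteq\cP(\omega)\setminus\I$ there is an ideal $\J\supseteq\I$ of countable type with $\J\cap\cV=\emptyset$;
\item[(c)] the same holds for every closed $\cV\subseteq\cP(\omega)\setminus\I$;
\item[(d)] $\I$ is Egorov for all finite measure spaces.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (b)$\implies$(c) and (d)$\implies$(a) are trivial, and (c)$\implies$(d) is Lemma \ref{lem-closed}.

(a)$\implies$(b): Enlarging $\cV$, we may assume that it contains $\omega$ and is closed under supersets. Fix a continuous surjection $\varphi:\omega^\omega\to\I$, and let $\alpha$ and $\cW$ be given for $\cV$ by Lemma \ref{lem-transversal}. Apply Lemma \ref{lem-GH} to $\cW$ and to each of the countably many homeomorphism types of spaces $V$ with $\rk(V)\leq\alpha$. By (D4), all the resulting Borel sets are open in some finer zero-dimensional Polish topology $\tau$ on $\omega^\omega$.

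We check that $\bigcup\varphi[K]\notin\cV$ for every $\tau$-compact $K\subseteq\omega^\omega$. Otherwise, Lemma \ref{lem-transversal}, applied to $(K,\tau)$ and $\pi(x,z)=\varphi(x)$, gives a countable compact $S$ with $\rk(S)\leq\alpha$ and a $\tau$-continuous $u:S\to K$ such that $\bigcup_{z\in S}\varphi(u(z))\in\cW$. This is impossible by the choice of $\tau$.

Let $h:\omega^\omega\to(\omega^\omega,\tau)$ be a continuous surjection and put
$$\cG_s=\{\varphi(h(g)):\ g\res|s|\leq s\},\qquad B_s=\bigcup\cG_s.$$
Then $\cG_\emptyset=\I$ and $\cG_s$ is the increasing union of $(\cG_{s\cat k})_k$. Fix $f\in\omega^\omega$ and consider the $\tau$-compact set $K=h[\{g:\ g\leq f\}]$. If $i\in\bigcap_nB_{f\res n}$, there are $g_n$ with $g_n\res n\leq f\res n$ and $i\in\varphi(h(g_n))$. A subsequence converges to some $g\leq f$, and $i\in\varphi(h(g))$ by continuity. Thus $\bigcap_nB_{f\res n}$ is contained in $\bigcup\varphi[K]$, and so has no subset in $\cV$. By Lemma \ref{lem-separation}, some $\J\in\fC$ contains $\I$ and is disjoint from $\cV$. As $\omega\in\cV$, this $\J$ is an ideal.
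\end{proof}

\begin{theorem}
\label{thm-Borel}
For a Borel ideal $\I$ the following are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Egorov;
\item[(b)] $\I$ is of countable type;
\item[(c)] $\I$ has an $\omega^\omega$-base.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\implies$(b): Use Theorem \ref{thm-analytic} with $\cV=\cP(\omega)\setminus\I$.

(b)$\implies$(c): See Lemma \ref{lem-ct}.

(c)$\implies$(a): See Lemma \ref{lem-base}(b).
\end{proof}

Following \cite{Korch,Repicky}, call $\I$ \emph{generalized Egorov} if for every $\eta>0$, each $\I$-pointwise convergent sequence of arbitrary real functions on $[0,1]$ converges $\I$-uniformly on a set of outer measure at least $1-\eta$. Below, $\non(\cN)$ is the least size of a non-null set and $\mathfrak{b}$ is the bounding number.

\begin{corollary}
Assume that $\non(\cN)<\mathfrak{b}$. Then a Borel ideal is generalized Egorov if and only if it is Egorov.
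\end{corollary}

\begin{proof}
Let $f_n\to f$ $\I$-pointwise and put $g_k(x)=\{n:\ |f_n(x)-f(x)|\geq2^{-k}\}$.

If $\I$ is Egorov, it has an $\omega^\omega$-base $(A_h)_h$. Choose $h_{x,k}$ with $g_k(x)\subseteq A_{h_{x,k}}$. Under $\non(\cN)<\mathfrak{b}$, every map from $[0,1]$ to $\omega^\omega$ is bounded on a set of outer measure at least $1-\eta$ (\cite{Pinciroli}; see \cite[Theorem 1]{Korch}). Apply this to $x\mapsto(h_{x,k})_k\in(\omega^\omega)^\omega$. On the resulting set the convergence is $\I$-uniform.

Conversely, if the functions are measurable and converge $\I$-uniformly on $M$, they also do so on the measurable superset $\{x:\ \forall_k\ g_k(x)\subseteq\bigcup g_k[M]\}$ of $M$.
\end{proof}

\section{\texorpdfstring{$\mathbf{\Sigma}^0_2$}{F-sigma} ideals and analytic P-ideals}
\label{sec:Fsigma}

For these two classes, Theorem \ref{thm-Borel} yields a finite list by standard arguments on Tukey types (compare \cite{LV}). The non-pathological cases are \cite[Theorem 4.4]{Kwela} and \cite[Corollary 3.2 and Example 3.3]{Mrozek}.

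\begin{theorem}
\label{thm-Fsigma}
For a $\mathbf{\Sigma}^0_2$ ideal $\I$ the following are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Egorov;
\item[(b)] $\I$ is countably generated;
\item[(c)] $\I$ is isomorphic to one of $\Fin$, $\Fin\oplus\cP(\omega)$, $\Fin\otimes\{\emptyset\}$.
\end{itemize}
In particular, no tall $\mathbf{\Sigma}^0_2$ ideal is Egorov.
\end{theorem}

\begin{proof}
The equivalence of (b) and (c) holds for all ideals (see the proof of \cite[Theorem 4.4]{Kwela}), and none of the ideals in (c) is tall. Countably generated ideals are of countable type, so (b) implies (a).

(a)$\implies$(b): Write $\I=\Fin(\phi)$. By Theorem \ref{thm-Borel}, $\I$ has an $\omega^\omega$-base $(A_f)_f$. Let $B_s$ be as in Lemma \ref{lem-base}. For each $f$ there is $n$ with $B_{f\res n}\in\I$. Indeed, otherwise we could pick finite $F_n\subseteq B_{f\res n}$ with $\phi(F_n)>n$, contrary to Lemma \ref{lem-base}(a). Since $A_f\subseteq B_{f\res n}$, the sets $B_s$ belonging to $\I$ generate $\I$.
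\end{proof}

\begin{theorem}
\label{thm-P}
An analytic P-ideal is Egorov if and only if it is isomorphic to one of $\Fin$, $\Fin\oplus\cP(\omega)$, $\{\emptyset\}\otimes\Fin$.
\end{theorem}

\begin{proof}
The three ideals are of countable type, hence Egorov. Conversely, let $\I=\Exh(\phi)$ be Egorov. It is Borel, so it has an $\omega^\omega$-base $(A_f)_f$. Let $B_s$ be as in Lemma \ref{lem-base} and fix $k\in\omega$. For each $f$ there is $n$ with $\phi(B_{f\res n}\setminus n)\leq2^{-k}$, since otherwise finite sets $F_n\subseteq B_{f\res n}\setminus n$ with $\phi(F_n)>2^{-k}$ would contradict Lemma \ref{lem-base}(a). So there is a countable family $\cB$ of sets of submeasure at most $2^{-k}$ such that each member of $\I$ is almost contained in a member of $\cB$.

A single $C_k\in\cB$ almost contains all members of $\I$. Otherwise, choose for each $B\in\cB$ a set $X_B\in\I$ with $X_B\setminus B$ infinite; a member of $\I$ almost containing all $X_B$ is then almost contained in no member of $\cB$. As $\phi(C_k)\leq2^{-k}$, it follows that
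$$\I=\{X:\ X\cap D_k\text{ is finite for all }k\},\qquad\text{where }D_k=\omega\setminus C_k.$$

This description remains valid if we replace $D_k$ by $D_k\setminus\bigcup_{i<k}D_i$ and then discard the finite sets. If finitely many sets remain, $\I$ is isomorphic to $\Fin$ or to $\Fin\oplus\cP(\omega)$, according to whether their union is cofinite or not. If infinitely many remain, adding at most one point to each turns them into a partition of $\omega$, and $\I$ is isomorphic to $\{\emptyset\}\otimes\Fin$.
\end{proof}

\section{An analytic Egorov ideal without an \texorpdfstring{$\omega^\omega$}{omega-omega}-base}
\label{sec:example}

The assumption that $\I$ is Borel cannot be relaxed to analyticity in Theorem \ref{thm-Borel}, even for the equivalence of (a) and (c). The example is suggested by the classical analytic equivalence relation with $\omega_1$ classes, in which well-orders are classified by their types and all other linear orders form one class.

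\begin{theorem}
\label{thm-example}
There is an analytic Egorov ideal which has no $\omega^\omega$-base.
\end{theorem}

\begin{proof}
Regard the space $\LO$ of linear orders on $\omega$ as a proper closed subset of $2^\omega$. The group $S_\infty$ acts on it continuously. Let $D\subseteq\LO\times\omega^\omega$ be the closed set of pairs $(x,d)$ such that $d$ is strictly decreasing in the order $x$, and let $\pr:D\to\LO$ be the projection. For compact $K\subseteq2^\omega$ put $b(K)=\{x\res n:\ x\in K,\ n\in\omega\}$. Let $\I$ be the family of subsets of $2^{<\omega}$ generated by the finite sets together with:
\begin{itemize}
\item[(i)] the sets $b(\pr[L])$, for compact $L\subseteq D$;
\item[(ii)] the sets $b(L\cdot x)$, for compact $L\subseteq S_\infty$ and $x\in\LO$.
\end{itemize}
If $F$ is finite, $K$ is compact and $b(\{y\})\subseteq F\cup b(K)$, then $y\in K$. Hence $\I$ is an ideal, and each member of $\I$ contains $b(\{y\})$ for well-orders $y$ of only finitely many types. The tuples $(F,L,(L_i,x_i)_{i<r})$ describing finite unions of generators form a Polish space $R$, with the Vietoris topology on compact sets, and the union depends continuously on the tuple. So $\I$ is analytic.

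Suppose that $(A_f)_f$ is an $\omega^\omega$-base of $\I$. Choose well-orders $y_\xi$, $\xi<\omega_1$, of distinct types and $f_\xi$ with $b(\{y_\xi\})\subseteq A_{f_\xi}$. Some sequence $(f_{\xi_n})_n$ with distinct indices converges, and is therefore bounded by some $f$. Then $A_f$ contains all $b(\{y_{\xi_n}\})$, a contradiction.

It remains to show that $\I$ is Egorov. If $(x,d)\in D$, then $L\cdot x$ is the projection of the compact set $\{(\sigma\cdot x,\sigma\circ d):\ \sigma\in L\}\subseteq D$. Thus the generators (ii) with ill-founded $x$ are already of the form (i). For $\omega<\alpha<\omega_1$, let $\I_\alpha\subseteq\I$ be generated by the finite sets, the sets (i), and the sets (ii) in which $x$ is a well-order of type less than $\alpha$.

Each $\I_\alpha$ has an $\omega^\omega$-base. Indeed, the compact subsets of a Polish space $W$ have an $\omega^\omega$-base $(K^W_f)_f$: for a complete metric and a dense sequence $(w_i)$, let $K^W_f$ be the intersection over $n$ of the unions of the closed $2^{-n}$-balls around $w_i$, $i\leq f(n)$. If $x_j$, $j\in\omega$, represent all infinite order types below $\alpha$, then the sets
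$$2^{\leq n}\cup b(\pr[K^D_f])\cup\bigcup_{j\leq n}b(K^{S_\infty}_h\cdot x_j),\qquad(n,f,h)\in\omega\times\omega^\omega\times\omega^\omega,$$
form a base of $\I_\alpha$. By Lemma \ref{lem-base}(b), $\I_\alpha$ is Egorov.

Let $g:[0,1]\to\I$ be measurable. Changing it on a null set, we may assume that it is Borel. By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, there is a measurable map assigning to each $t$ a tuple from $R$ whose union contains $g(t)$. Denote the linear orders in this tuple by $x_i(t)$. For each $i$, the distribution of $x_i(t)$ restricted to the coanalytic set of well-orders is carried by a $\sigma$-compact set of well-orders, whose types are bounded by (D1). So there is $\alpha<\omega_1$ with $g(t)\in\I_\alpha$ for almost all $t$. By Lemma \ref{lem-tight}, for each $\eta>0$ some $A\in\I_\alpha\subseteq\I$ satisfies $\lambda(\{t:\ g(t)\not\subseteq A\})<\eta$. Hence $\I$ is tight for $([0,1],\lambda)$, that is, Egorov.
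\end{proof}

\end{document}
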